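\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rhp}[theorem]{RH problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Asymptotics of the deformed confluent hypergeometric determinant, uniformly in the Fisher--Hartwig parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
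We study the determinant $\det(I-\gamma\cK^{(\alpha,\beta)})$ of the confluent hypergeometric kernel on a large interval. Its asymptotics are known when $\alpha$ and $\beta$ stay in compact sets. We remove this restriction: one formula, with an explicit constant term, holds uniformly for all $\alpha>-\frac12$ and all $\beta\in i\R$, and for $\gamma$ in compact subsets of $\C\setminus[1,\infty)$. It is a product of two deformed Tracy--Widom distributions and an elementary factor. As applications, we show that the formula of Dai and Zhai for the interval $(-s,s)$ is valid if and only if $\alpha^2+|\beta|^2=o(s)$, and we prove a central limit theorem for the counting function with no condition on $\alpha$ and $\beta$.
\end{abstract}

\tableofcontents

\section{Introduction}

At a regular point in the bulk of the spectrum, the eigenvalues of a large unitarily invariant random matrix are described by the sine kernel. The limit is different if the weight contains a Fisher--Hartwig factor $|x|^{2\alpha}\chi_\beta(x)$, where $\alpha>-\frac12$, $\beta\in i\R$ and $\chi_\beta(x)=e^{\mp\pi i\beta}$ for $\pm x>0$. Near the origin one then finds the determinantal point process with the confluent hypergeometric kernel \cite{BO,DKV}
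\begin{equation}\label{kernel}
K^{(\alpha,\beta)}(x,x')=\frac1{2\pi i}\frac{|\Gamma(1+\alpha+\beta)|^2}{\Gamma(1+2\alpha)^2}\,
\frac{\mathbb A(x)\overline{\mathbb A(x')}-\mathbb A(x')\overline{\mathbb A(x)}}{x-x'},
\end{equation}
where $\mathbb A(x)=\chi_\beta(x)^{1/2}|2x|^\alpha e^{-ix}\,{}_1F_1(1+\alpha+\beta;1+2\alpha;2ix)$.

Let $\cK$ be the operator with this kernel on $L^2(\cI)$, where $\cI=(-s_-,s_+)$ and $s_\pm>0$. Let $\mathcal N$ be the number of points of the process in $\cI$. We consider
\begin{equation}\label{D}
D=\det(I-\gamma\cK)=\mathbb E\,e^{-2\pi c\mathcal N},\qquad c=-\frac1{2\pi}\ln(1-\gamma).
\end{equation}
For $0\le\gamma\le1$, this is the probability that $\cI$ is empty after a thinning which keeps each point with probability $\gamma$. For $\gamma=1$, the large gap asymptotics are due to Deift, Krasovsky and Vasilevska \cite{DKV}, and a Painlev\'e representation to Xu and Zhao \cite{XZ}. For $s_\pm=s\to\infty$, Dai and Zhai \cite{DZ} proved that
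\begin{equation}\label{DZ}
D=D_0\,[1+O(1/s)],\qquad D_0=e^{2\pi\alpha c}\,\mathcal G(c)^2\,(4s)^{2c^2}e^{-4cs},
\end{equation}
where $\mathcal G(c)=G(1+ic)G(1-ic)$ and $G$ is the Barnes function. Here $\alpha$, $\beta$ and $\gamma$ lie in compact subsets of $(-\frac12,\infty)$, $i\R$ and $[0,1)$. Later work treats several discontinuities, including non-symmetric intervals \cite{XZZ}, the super-exponential region near $\gamma=1$ \cite{DYZ}, and several gaps \cite{XZZ2}. In these papers $\alpha$ and $\beta$ do not grow with the interval.

In the present paper we allow $\alpha$ and $\beta$ to be arbitrary. A strong singularity expels the points from an interval around the origin, and two soft edges appear; see \cite{Liu} for this transition at the level of correlation functions. Each endpoint of $\cI$ may then lie in the bulk, near an edge, or in the empty region. We obtain one formula which covers all combinations of these cases.

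The closest earlier result is that of Charlier and Lenells \cite{CL} on the Bessel process of large order. It applies to \eqref{D} when $\beta=0$ and $s_+=s_-$, because $D$ is then a product of two Bessel determinants. In \cite{CL} the parameter $\gamma$ is real, the error carries a logarithmic factor, and the discontinuities stay far outside the Airy scale of the edge. For $\beta\ne0$ this even--odd factorization is not available.

Our proof follows the scheme of the Deift--Zhou method \cite{DeZ} for the Riemann--Hilbert (RH) problem of an integrable operator \cite{IIKS,DIZ}. As in \cite{BCI}, the deformed Airy problem serves as a local parametrix. We join the parametrices by a $\bar\partial$-argument, in the spirit of \cite{MM}. Our treatment of the differential identity is motivated by the description of tau functions through factorization problems on circles \cite{CGL}. The uniformity in $\alpha$ and $\beta$ comes from Lemma \ref{lem:SP}, a WKB estimate with absolute constants which follows from the Schwarz--Pick lemma. For other error bounds based on the Riccati equation, see \cite{FS}.

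\section{Statement of results}

\subsection{Large gap asymptotics}

Write $\beta=ib$ and set
\[
\rho=\sqrt{\alpha^2+b^2},\qquad x_\pm=\rho\mp b,\qquad Q_\pm(x)=x^2\pm2bx-\alpha^2=(x-x_\pm)(x+x_\mp).
\]
The two edges are $x_+$ and $-x_-$. The positions of the endpoints relative to them are measured by the real numbers $t_\pm$ defined by
\begin{equation}\label{t}
\frac23\,t_\pm|t_\pm|^{1/2}=\int_{x_\pm}^{s_\pm}|Q_\pm(x)|^{1/2}\frac{dx}x .
\end{equation}
Put
\[
N=\sqrt{(s_++x_-)(s_-+x_+)},\qquad N_*=\sqrt{(s_+-x_+)(s_--x_-)},
\]
where $N_*$ is non-negative or purely imaginary. Let
\begin{equation}\label{Theta}
\Theta_\pm=\frac{s_\pm|N+N_*|^2}{s_++s_-}\left(\frac{t_\pm}{Q_\pm(s_\pm)}\right)^{3/2}\ \text{ if }t_\pm>0,\qquad
\Theta_\pm=1\ \text{ if }t_\pm\le0 .
\end{equation}
For $\gamma\in\C\setminus[1,\infty)$ we take the principal logarithm in \eqref{D}, so that $\eta:=|\Im c|<\frac12$. Finally, let
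\[
F(t)=\det\big(I-\gamma\cK^{\Ai}|_{L^2(-t,\infty)}\big)
\]
be the deformed determinant of the Airy kernel, and put $\omega(t)=(1+t)^{3\eta-1}$ for $t\ge0$ and $\omega(t)=e^t$ for $t<0$.

\begin{theorem}\label{main}
As $N\to\infty$, we have
\begin{equation}\label{mainformula}
D=e^{2\pi c(\alpha-|\alpha|)}\,F(t_+)F(t_-)\,(\Theta_+\Theta_-)^{-c^2}\,[1+O(\eps)],\qquad
\eps=\frac{\omega(t_+)+\omega(t_-)}{N^{1/3}}+\frac1N,
\end{equation}
uniformly for all $\alpha>-\frac12$ and all $\beta\in i\R$, for $\gamma$ in compact subsets of $\C\setminus[1,\infty)$, and for $s_-/s_+$ in compact subsets of $(0,\infty)$.
\end{theorem}

Since $N\ge\sqrt{s_+s_-}$, the theorem applies whenever the interval grows, however $\alpha$ and $\beta$ behave. We will see that $t_\pm\le CN^{2/3}$, so that always $\eps=O(N^{-1/3}+N^{2\eta-1})$. Under the hypotheses of \eqref{DZ} we have $\eps=O(1/s)$. The excluded ray $[1,\infty)$ contains the zeros of $D$. All our formulas are proved for the logarithms, normalized to vanish at $c=0$.

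\begin{remark}\label{sharp}
The exponent $\frac13$ in \eqref{mainformula} cannot be increased; see Section \ref{sec:sharp}. The theorem is not uniform as $\gamma\to1$, and we do not treat that transition.
\end{remark}

When both endpoints are in the bulk, the formula becomes elementary. Let
\[
\mu_\pm=\frac2{3\pi}\max(t_\pm,0)^{3/2},\qquad \mu=\mu_++\mu_-+|\alpha|-\alpha .
\]
For $s_\pm>x_\pm$ and $\rho>0$, evaluating \eqref{t} gives
\[
\pi\mu_\pm=\sqrt{Q_\pm(s_\pm)}\pm b\operatorname{arccosh}\frac{s_\pm\pm b}\rho-|\alpha|\arccos\frac{\alpha^2\mp bs_\pm}{\rho s_\pm}.
\]

\begin{corollary}\label{bulk}
As $t=\min(t_+,t_-)\to+\infty$, with the uniformity of Theorem \ref{main},
\begin{equation}\label{bulkformula}
D=\mathcal G(c)^2\,\Xi^{2c^2}e^{-2\pi c\mu}\,\big[1+O(t^{3\eta-3/2})\big],\qquad
\Xi=\frac{8(s_++s_-)}{\sqrt{s_+s_-}}\,\frac{(NN_*)^{3/2}}{(N+N_*)^2}.
\end{equation}
\end{corollary}

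The next result contains \eqref{DZ} and gives its exact range of validity.

\begin{corollary}\label{range}
Let $\gamma\in(0,1)$ be fixed, let $s_\pm=s\to\infty$, and let $\alpha$ and $\beta$ depend on $s$ in any way. If $\rho\le s/4$, then
\begin{equation}\label{correction}
\ln\frac D{D_0}=-\frac{2c(\alpha^2+|\beta|^2)}s+O\Big(\frac{\rho^3}{s^2}+\frac1s\Big).
\end{equation}
In general, $D/D_0\to1$ if and only if $\alpha^2+|\beta|^2=o(s)$.
\end{corollary}

Dai and Zhai expected $\beta$ to enter \eqref{DZ} at order $1/s$. Formula \eqref{correction} exhibits this dependence for large $|\beta|$.

\subsection*{Applications}

\begin{corollary}
Let $s_-/s_+$ stay in a compact subset of $(0,\infty)$, and let $\alpha$ and $\beta$ vary arbitrarily. If $\mu\to\infty$, then $(\mathcal N-\mu)/\sigma$ converges in distribution to a standard normal variable, where
\[
\sigma^2=\frac{\ln[(1+\mu_+)(1+\mu_-)]}{2\pi^2}.
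\]
If $t=\min(t_+,t_-)\to+\infty$, then, with Euler's constant $\gamma_{\rm E}$,
\[
\mathbb E\,\mathcal N=\mu+O\Big(\frac{\ln t}{t^{3/2}}\Big),\qquad
\operatorname{Var}\mathcal N=\frac{\ln\Xi+1+\gamma_{\rm E}}{\pi^2}+O\Big(\frac{(\ln t)^2}{t^{3/2}}\Big).
\]
\end{corollary}

\begin{proof}
If $\mu\to\infty$, then $N\to\infty$. Theorem \ref{main}, Theorem \ref{airy} below and the bound $\ln\Theta_\pm=O(1)$ from Section \ref{sec:proof} give
\[
\ln D=-2\pi c\mu+2\pi^2c^2\sigma^2+O(1),\qquad |c|\le\tfrac14 .
\]
The remainder is analytic and vanishes at $c=0$, so it is $O(|c|)$. Taking $c=-i\theta/(2\pi\sigma)$ with $\theta\in\R$ proves convergence of the characteristic functions. For the moments, apply Cauchy's estimate on $|c|=1/\ln t$ to the logarithm of \eqref{bulkformula}, and use $\ln\mathcal G(c)=(1+\gamma_{\rm E})c^2+O(c^4)$.
\end{proof}

\subsection{The related Airy determinant and its asymptotics}

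\begin{theorem}\label{airy}
As $t\to+\infty$, uniformly for $\gamma$ in compact subsets of $\C\setminus[1,\infty)$,
\begin{equation}\label{airyformula}
\ln F(t)=-\frac43c\,t^{3/2}+c^2\ln(8t^{3/2})+\ln\mathcal G(c)+O(t^{3\eta-3/2}).
\end{equation}
\end{theorem}

The expansion was conjectured in \cite{BCI}. For fixed $\gamma\in[0,1)$, with an error $o(1)$, it is contained in the work of Bothner and Buckingham \cite{BB}. We use that result to identify the constant, and prove the stated error bound and the extension to complex $\gamma$.

Section \ref{sec:system} relates the determinants to linear systems and RH problems. Section \ref{sec:compare} compares an RH problem with a model near an endpoint. We apply this comparison to the Airy problem in Section \ref{sec:airy}, and to the confluent hypergeometric problem in Section \ref{sec:Y}. The main results are proved in Section \ref{sec:last}.

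\section{Relation with a linear system}\label{sec:system}

Until Section \ref{sec:last} we assume $\alpha\ne0$. We write $y=|\Im z|$, and $\sigma_1,\sigma_3$ are the Pauli matrices. Boundary values of a function from above and below carry the subscripts $+$ and $-$. For a column vector $v$ let $v^\perp=(v_2,-v_1)$. Note that $(Av)^\perp=v^\perp A^{-1}$ if $\det A=1$.

\subsection{The kernels and their systems}

We use three kernels of the form
\begin{equation}\label{system}
K(x,x')=\frac{f^\perp(x')f(x)}{x-x'},\qquad f'=Lf,\qquad L=\begin{pmatrix}0&p\\q&0\end{pmatrix},
\end{equation}
with $f$ real. For the \emph{sine system}, $p=1$, $q=-1$ and $f_1=\pi^{-1/2}\sin z$. For the \emph{Airy system}, $p=1$, $q=-z$ and $f_1=\Ai(-z)$. The determinant of the latter on $\cI=(-\infty,t)$ is $F(t)$.

For \eqref{kernel}, Kummer's transformation and the contiguous relations give
\[
x\mathbb A'=i(x+b)\mathbb A+(\alpha-ib)\overline{\mathbb A}.
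\]
Choose $\theta\in\R$ with $(\alpha-ib)e^{2i\theta}=i\rho$, and define $f$ by
\[
\sqrt\pi\,(f_2+if_1)=e^{i\theta}\,\frac{|\Gamma(1+\alpha+\beta)|}{\Gamma(1+2\alpha)}\,\mathbb A .
\]
Then \eqref{system} holds with
\begin{equation}\label{CH}
p=\frac{z+x_-}z,\qquad q=\frac{x_+-z}z .
\end{equation}
We call this the \emph{CH system}. Here $f=|x|^\alpha\chi_\beta^{1/2}f^0$ with $f^0$ entire and real on $\R$. The large-argument expansion of ${}_1F_1$ gives $|f|^2\to1/\pi$ as $x\to\pm\infty$.

\begin{lemma}\label{lem:Weyl}
Each of the three systems has solutions $u,w$ in the upper half-plane with
\[
\Im(\bar u_1u_2)<0<\Im(\bar w_1w_2).
\]
On $\R$ (on each half-line for the CH system) they are constant multiples of $f$ and $h+if$ respectively, where $h$ is a real solution and $\det(h,f)=1/\pi$.
\end{lemma}

\begin{proof}
For the sine system take $h_1=\pi^{-1/2}\cos z$. For the Airy system take $h_1=\Bi(-z)$. Along a horizontal line, every solution $v$ of the Airy system satisfies $\partial_x\Im(\bar v_1v_2)=-y|v_1|^2$. The inequalities follow because $f$ decays to the left and $h+if$ decays to the right.

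For the CH system take $u=z^\alpha f^0$. Let $w$ be the solution with $w=e^{iz}z^{ib}((1,i)^T+O(1/z))$ as $z\to\infty$ in the closed upper half-plane. Along a ray from the origin, every solution satisfies
\[
|z|\,\partial_{|z|}\Im(\bar v_1v_2)=-y|v|^2 .
\]
Since $\Im(\bar u_1u_2)=O(|z|^{2\alpha+1})$ at $0$ and $w$ decays at infinity, the inequalities follow. On either half-line, $\Re w$ and $\Im w$ are independent real solutions. We may therefore multiply $w$ by a constant so that $\Im w=f$. Then $h=\Re w$ satisfies $\det(h,f)=\lim_{|x|\to\infty}|f|^2=1/\pi$.
\end{proof}

For $\Im z>0$ let $\Pi(z)$ be the projection onto $u$ along $w$, and put $\Pi(\bar z)=\overline{\Pi(z)}$ and $M=2\Pi-I$. With $f$ and $h$ continued analytically,
\begin{equation}\label{Pi}
\Pi=-\pi f(h\pm if)^\perp\quad(\pm\Im z>0),\qquad \Pi_+-\Pi_-=-2\pi i\,ff^\perp .
\end{equation}

\subsection{A uniform WKB estimate}

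Let $m=(q/p)^{1/2}$ be the principal root; for the sine system let $m=\mp i$ for $\pm\Im z>0$. In all cases $\Im m<0$ in the upper half-plane. Set
\[
\lambda=pm,\qquad M_0=\frac L\lambda=\begin{pmatrix}0&1/m\\m&0\end{pmatrix}.
\]

\begin{lemma}\label{lem:SP}
For $\Im z>0$ and $j=1,2$,
\begin{equation}\label{SP}
\Big|\frac{u_j'}{u_j}-\lambda\Big|\le\frac1y,\qquad \Big|\frac{w_j'}{w_j}+\lambda\Big|\le\frac1y .
\end{equation}
Consequently, wherever $y|\lambda|\ge2$ we have, with absolute constants,
\begin{equation}\label{WKB}
m^{\sigma_3/2}Mm^{-\sigma_3/2}=\sigma_1+O\Big(\frac1{y|\lambda|}\Big),\qquad
\tr(L\Pi)=\lambda+O\Big(\frac1{y^2|\lambda|}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The function $\varphi=u_2/u_1$ maps the upper half-plane into the lower one. By the Schwarz--Pick lemma, $|\varphi'|\le|\Im\varphi|/y$. On the other hand, $\varphi'=-p(\varphi-m)(\varphi+m)$ and $|\varphi+m|\ge|\Im\varphi|$. Hence $|p\varphi-\lambda|\le1/y$, which is the bound for $u_1$. For $u_2$ replace $(\varphi,m,p)$ by $(1/\varphi,1/m,q)$. For $w$ replace $m$ by $-m$.

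It follows that $u_2/u_1=m(1+\delta_1)$ and $w_2/w_1=-m(1+\delta_2)$ with $|\delta_j|\le1/(y|\lambda|)$. This gives the estimate of $M$, and
\[
\tr(L\Pi)=\frac{w^\perp Lu}{w^\perp u}=\lambda\Big(1+\frac{\delta_1\delta_2}{2+\delta_1+\delta_2}\Big).\qedhere
\]
\end{proof}

For the Airy system, the classical expansions of $\Ai$ and $\Bi$ show that \eqref{WKB} also holds with $|z|$ in place of $y$ as $z\to\infty$ in $|\arg(-z)|\le\pi/4$.

\subsection{The RH problem and a differential identity}

Consider the CH or the Airy kernel on its interval $\cI$. Both are Hermitian correlation kernels, so $0\le\cK\le I$. Thus $(I-\gamma\cK)^{-1}$ is uniformly bounded for $\gamma$ in compact subsets of $\C\setminus[1,\infty)$. Put
\begin{equation}\label{Y}
\psi=(I-\gamma\cK)^{-1}f,\qquad Y(z)=I-\gamma\int_\cI\frac{\psi(x)f^\perp(x)}{x-z}\,dx .
\end{equation}
By the theory of integrable operators \cite{IIKS,DIZ}, the operator $(I-\gamma\cK)^{-1}\cK$ has the kernel $\psi^\perp(x')\psi(x)/(x-x')$. Moreover $Y_\pm f=\psi$ and $Y_+=Y_-(I-2\pi i\gamma ff^\perp)$ on $\cI$. We use this RH problem in the following form.

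\begin{rhp}\label{RH}
\hfill
\begin{itemize}
\item[(a)] $Y$ is analytic in $\Omega_0=\C\setminus\overline\cI$, and $\det Y=1$.
\item[(b)] $X=Ye^{-\pi cM}$ extends analytically to $\Omega_1=(\C\setminus\R)\cup\cI$.
\item[(c)] $Y\to I$ as $z\to\infty$.
\item[(d)] $Y$ grows at most logarithmically at the finite endpoints of $\cI$.
\end{itemize}
\end{rhp}

Indeed, $e^{-\pi cM}=e^{\pi c}(I-\gamma\Pi)$, so $X$ has no jump by \eqref{Pi}. In the CH case the origin needs a check. By \eqref{Y}, $Yf^0$ is entire and $Y=O(|z|^{\alpha-|\alpha|})$. The exponents of \eqref{CH} at $0$ are $\pm\alpha$, so $w=O(|z|^{-|\alpha|})$. Hence $\Pi$, $Y\Pi$ and $X$ are $O(|z|^{\alpha-|\alpha|})$. As $\alpha-|\alpha|>-1$, the singularity of $X$ is removable. Liouville's theorem then gives $\det Y=1$.

Define
\begin{equation}\label{T}
T=\tr[(L+Y^{-1}Y')\Pi]=\tr[(L+X^{-1}X')\Pi].
\end{equation}
The two expressions agree because $\Pi\Pi'\Pi=0$. Multiplying $Y$ on the left by a constant matrix does not change $T$.

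\begin{lemma}
For the CH and the Airy system respectively,
\begin{align}
\partial_c\ln D&=-2\pi\mu+i\oint(T-\lambda)\,dz,\label{idD}\\
\partial_c\ln F(t)&=-\frac43\max(t,0)^{3/2}+i\int_{t-i\infty}^{t+i\infty}(T-\lambda)\,dz .\label{idF}
\end{align}
The contour in \eqref{idD} surrounds $\cI$ counterclockwise and meets $\R$ only at the endpoints of $\cI$.
\end{lemma}

\begin{proof}
By \eqref{Pi} and $Xf=e^{-\pi c}\psi$, we have on $\cI$
\[
T_--T_+=2\pi i\,(Xf)^\perp(Xf)'=2\pi i\,e^{-2\pi c}\psi^\perp\psi' .
\]
Therefore
\[
\partial_c\ln\det(I-\gamma\cK)=-2\pi e^{-2\pi c}\int_\cI\psi^\perp\psi'\,dx=i\int_\cI(T_--T_+)\,dx .
\]
Near a finite endpoint $Yf$ is analytic, so $T=-\pi(h\pm if)^\perp Y^{-1}(Yf)'$ grows at most logarithmically.

In the CH case, $u'=\alpha u/z+O(|z|^\alpha)$ gives $T=\alpha/z+O(|z|^{\alpha-|\alpha|})$ at the origin. Thus $\int_\cI(T_--T_+)dx=\oint T\,dz-2\pi i\alpha$. The function $\lambda$ has residue $|\alpha|$ at $0$, and $\lambda_\pm=\mp i\sqrt{Q_+(x)}/|x|$ where $Q_+(x)>0$. Hence
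\begin{equation}\label{period}
\oint\lambda\,dz=2\pi i(\mu+\alpha),
\end{equation}
and \eqref{idD} follows.

In the Airy case, $\psi f^\perp$ and its derivatives decay rapidly at $-\infty$, so $Y'=O(z^{-2})$. With \eqref{WKB} this gives $T-\lambda=O(z^{-3/2})$ for $\Re z\le t$. Closing the contour to the left proves \eqref{idF}.
\end{proof}

We will \emph{rescale} systems by replacing each solution $v$ with $d^{\sigma_3}v(\zeta(z))$. Here $d>0$ is a constant, and $\zeta$ is conformal, real and increasing on the real axis. The matrices $\Pi,M,M_0,Y$ are then conjugated by $d^{\sigma_3}$, and the forms $\lambda\,dz$ and $T\,dz$ are unchanged. The bound $1/y$ in \eqref{SP} becomes $|\zeta'|/|\Im\zeta|$.

\section{Comparison with a model RH problem}\label{sec:compare}

In this section we consider families of rescaled systems with a large parameter $N$. An estimate on an open set is meant to hold on each compact subset, uniformly in the family and for $c$ in compact subsets of the strip $|\Im c|<\frac12$. We write
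\[
A\prec\eps\quad\text{if}\quad A=O(\eps\,y^{-\kappa})\ \text{ for some fixed }\kappa .
\]

\subsection{Comparison of two systems}

\begin{lemma}\label{lem:remove}
If $A$ is analytic in an open set and $A\prec\eps$, then $A=O(\eps)$.
\end{lemma}

\begin{proof}
On a circle $|z-x_0|=\delta$ with $x_0\in\R$, we have $|(z-x_0)^2-\delta^2|=2\delta y$. Apply the maximum principle to $((z-x_0)^2-\delta^2)^\kappa A$, with $\kappa$ an integer.
\end{proof}

Let $\mathcal U$ be a fixed open rectangle, symmetric about $\R$. We call a system \emph{regular} in $\mathcal U$ if $(p/N)^{\pm1}\prec1$, $(q/N)^{\pm1}\prec1$, and \eqref{SP} holds with $O(1/y)$ in place of $1/y$.

\begin{lemma}\label{lem:regular}
For a regular system, $M\prec1$, $M-M_0\prec1/N$ and $\tr(L\Pi)-\lambda\prec1/N$.
\end{lemma}

\begin{proof}
Where $y|\lambda|$ exceeds a suitable constant, this follows from \eqref{WKB}. In particular $\Pi(z_0)=O(1)$ at a fixed point with $\Im z_0>0$. The entries of $\Pi$ are constant multiples of $u_jw_k$, so their logarithmic derivatives are $O(1/y)$. Integrating from $z_0$ gives $\Pi\prec1$ everywhere. Where $y|\lambda|$ is bounded we have $N\prec1$, so the other two estimates follow from the first.
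\end{proof}

Now take two systems, the second marked by tildes, and assume:
\begin{itemize}
\item[(H1)] Both are regular in $\mathcal U$. The matrices $L/N$ and $\tilde L/N$ are analytic and $O(1)$ there, $\tilde\lambda=\lambda$, and $N/\lambda=O(y^{-1/2})$. Either the systems coincide, or $p/N$ and $-q/N$ have a positive lower bound on a fixed real interval in $\mathcal U$.
\end{itemize}
The matrix $E=(h,f)(\tilde h,\tilde f)^{-1}$ is analytic in $\mathcal U$ and real on $\R$. It satisfies
\begin{equation}\label{E}
\det E=1,\qquad E\tilde ME^{-1}=M,\qquad E'=LE-E\tilde L .
\end{equation}

\begin{lemma}\label{lem:gauge}
Under {\rm(H1)}, $E=O(1)$ in $\mathcal U$. Hence $E\tilde M_0E^{-1}=M_0+O(1/|\lambda|)$.
\end{lemma}

\begin{proof}
If the systems coincide, then $E=I$. Otherwise write $E=E\tilde\Pi+E(I-\tilde\Pi)$. For $\Im z>0$, the entries of the two terms are constant multiples of $u_j\tilde w_k$ and $w_j\tilde u_k$. Since $\tilde\lambda=\lambda$, their logarithmic derivatives are $O(1/y)$. At $z_0$ both terms are $O(\|E(z_0)\|)$. Thus $E\prec\|E(z_0)\|$, and $E=O(\|E(z_0)\|)$ by Lemma \ref{lem:remove}.

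Suppose that $\|E(z_0)\|\to\infty$ along a sequence with $N\to\infty$. Along a subsequence, $E/\|E(z_0)\|$, $L/N$ and $\tilde L/N$ converge to analytic limits $E_\infty\not\equiv0$, $L_\infty$ and $\tilde L_\infty$. By \eqref{E}, $\det E_\infty=0$ and $L_\infty E_\infty=E_\infty\tilde L_\infty$. At a real point where $E_\infty\ne0$, its range is therefore a real line invariant under $L_\infty$. On the interval in (H1), however, $L_\infty$ has non-real eigenvalues. So $E_\infty$ vanishes on an interval, a contradiction. The last assertion follows from \eqref{E} and $E'=O(1)$.
\end{proof}

\subsection{Global and local parametrices}\label{sec:par}

Let $Y$ solve RH problem \ref{RH} for the first system, up to a constant left factor of determinant one. We assume that this system is regular in every rectangle and that the right endpoint of $\cI$ is $1$. Let $U=\{|z-1|<r\}$ be a small fixed disc in $\mathcal U$, and put $U_0=U\setminus(-\infty,1]$ and $U_1=U\setminus[1,\infty)$. Let $\eps\ge1/N$ be non-decreasing in $\eta$ and tend to $0$ for each $\eta<\frac12$. We assume that scalar functions $g,\tilde g$ and a matrix $\tilde Y$ are given as follows.

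\begin{itemize}
\item[(H2)] The functions $g/c$ and $\tilde g/c$ do not depend on $c$. The matrices $gM_0$ and $(g-\pi c)M_0$ extend analytically to $\Omega_0$ and $\Omega_1$ respectively, and $g=O(1)$ away from the endpoints. Furthermore, $Ng/\lambda$ is analytic and $O(1)$ in $U_0$, and $N(g-\pi c)/\lambda$ is analytic and $O(1)$ in $U_1$. These two functions grow at most like $|z-1|^{-1/2}$ at $1$. The statements on $U$ also hold for $\tilde g$.
\item[(H3)] $\tilde Y$ is analytic in $z\in U_0$ and in $c$, and $\det\tilde Y=1$. It grows at most logarithmically at $1$. The matrix $\tilde X=\tilde Ye^{-\pi c\tilde M}$ extends analytically to $U_1$, and
\[
\tilde Ye^{-\tilde g\tilde M_0}-I\prec\eps,\qquad r/8<|z-1|<r .
\]
\end{itemize}
The growth conditions at $1$ are locally uniform in $c$, but need not be uniform in the family.

By (H2), $N(g-\tilde g)/\lambda$ is analytic in $U\setminus\{1\}$ with a removable singularity. It is $O(1)$ by the maximum principle. So $W=e^{(g-\tilde g)M_0}$ is analytic and $O(1)$ in $\Omega_2:=U$. Define
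\begin{equation}\label{P}
P_0=e^{gM_0},\qquad P_1=e^{(g-\pi c)M_0}e^{\pi cM},\qquad P_2=WE\tilde YE^{-1},\qquad R_j=YP_j^{-1}.
\end{equation}
Then $R_j$ is analytic in $\Omega_j$. For $j=2$ this holds because $YE\tilde Y^{-1}=XE\tilde X^{-1}$ is analytic in $U\setminus\{1\}$ and has a removable singularity. If $\cI$ has a finite left endpoint, we assume that a parametrix $P_3$ of the same kind is given in a disc $\Omega_3$ around it.

By the \emph{cores} we mean the disc $|z-1|\le r/8$ and its analogue in $\Omega_3$. Recall that $e^{aA}=I\cosh a+A\sinh a$ if $A^2=I$. Thus (H3) and Lemmas \ref{lem:regular} and \ref{lem:gauge} give, outside the cores,
\begin{equation}\label{match}
P_jP_0^{-1}-I\prec\eps\quad\text{for all }j .
\end{equation}
By Lemma \ref{lem:remove}, $P_kP_j^{-1}=I+O(\eps)$ in $\Omega_j\cap\Omega_k$ outside the cores.

\subsection{Final transformation}

Let $\{\chi_j\}$ be a smooth partition of unity subordinate to $\{\Omega_j\}$, with $\chi_2=1$ and $\chi_3=1$ near the respective cores. Put $R=\sum_j\chi_jR_j$. On the support of $\chi_k$ we have
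\begin{equation}\label{dbar}
R=R_kS_k,\qquad S_k=I+\sum_j\chi_j(P_kP_j^{-1}-I),\qquad \bar\partial R=RZ,\qquad Z=S_k^{-1}\bar\partial S_k .
\end{equation}
Hence $S_k=I+O(\eps)$ and $Z=O(\eps)$ on bounded sets. In both applications we will check that $R\to I$ at infinity and that $Z=O(\eps(1+|z|)^{-2})$ in the whole plane. The Cauchy--Pompeiu formula then gives
\begin{equation}\label{CP}
R(z)=I+\frac1\pi\iint_\C\frac{R(z')Z(z')}{z-z'}\,dA(z').
\end{equation}
So $\sup\|R-I\|\le C\eps\sup\|R\|$, that is, $R=I+O(\eps)$. By \eqref{match}, Lemma \ref{lem:remove} and the maximum principle,
\begin{equation}\label{R}
R_0-I\prec\eps\ \text{ outside the cores},\qquad R_2=I+O(\eps)\ \text{ in }U .
\end{equation}

\subsection{Contribution of an endpoint}

Since $\frac12\tr(P_0^{-1}P_0'M_0)=g'$, substituting $Y=R_0P_0$ in \eqref{T} gives
\begin{equation}\label{outer}
T-\lambda-g'=\big(\tr(L\Pi)-\lambda\big)+\tfrac12\tr\big[P_0^{-1}P_0'(M-M_0)\big]+\tfrac12\tr\big[R_0^{-1}R_0'P_0MP_0^{-1}\big].
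\end{equation}
This controls $T$ away from the real axis. To treat the endpoint, write $A\simeq B$ if $\int_0^c(A-B)\,dc=O(\eps)$, the integral being taken along a segment. Let $z_1=1+ir/2$, and let $[\,\cdot\,]_a^{a'}$ denote the increment of a function from $a$ to $a'$.

\begin{proposition}\label{prop:end}
Assume {\rm(H1)--(H3)} and \eqref{R}. Then, along the vertical segment,
\[
\int_{\bar z_1}^{z_1}(T-\tilde T)\,dz\simeq[g-\tilde g]_{\bar z_1}^{z_1}-\mathcal J,\qquad
\mathcal J=\lim_{y\downarrow0}\,[g-\tilde g]_{1-iy}^{1+iy}=O(1).
\]
\end{proposition}

\begin{proof}
The limit $\mathcal J$ exists and is bounded because $N(g-\tilde g)/\lambda$ is analytic and $O(1)$. We have $Y=H\tilde YE^{-1}$ with $H=R_2WE$. The traceless matrix $B=H^{-1}H'$ is analytic in $z\in U$ and in $c$. By Cauchy's estimates, $B$ and $\partial_cB$ are $O(1)$. From \eqref{T} and \eqref{E},
\begin{equation}\label{split}
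T-\tilde T=\tfrac12\tr(B\tilde M_0)+\tfrac12\tr\big[B(\tilde Y\tilde M\tilde Y^{-1}-\tilde M_0)\big].
\end{equation}

Consider the first term. We have $B=E^{-1}E'+E^{-1}W^{-1}W'E+O(\eps)$ and $\tilde M_0=O(y^{-1/2})$. The relations $E^{-1}LE=\tilde L+E^{-1}E'$ and $\tr L^2=\tr\tilde L^2$ imply
\[
\tr(E^{-1}E'\tilde M_0)=-\frac{\tr\big[(E^{-1}E')^2\big]}{2\lambda}=O(1/|\lambda|).
\]
Also $\frac12\tr(W^{-1}W'M_0)=(g-\tilde g)'$. By Lemma \ref{lem:gauge}, the first term in \eqref{split} is therefore $(g-\tilde g)'+O(\eps y^{-1/2})$. Its integral is the right-hand side of the proposition, up to $O(\eps)$.

For the second term, let a dot denote $\partial_c$. Differentiating $\tilde X=\tilde Ye^{-\pi c\tilde M}$ gives
\[
\pi(\tilde Y\tilde M\tilde Y^{-1}-\tilde M_0)=V_0-V_1,\qquad
V_0=\dot{\tilde Y}\tilde Y^{-1}-\dot{\tilde g}\tilde M_0,\qquad
V_1=\dot{\tilde X}\tilde X^{-1}-(\dot{\tilde g}-\pi)\tilde M_0 .
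\]
The matrix $V_j$ is analytic in $U_j$ and grows at most like $|z-1|^{-1/2}$ at $1$. We may thus move the integral of $\tr(BV_0)$ to the right half of the circle $|z-1|=r/2$, and that of $\tr(BV_1)$ to the left half. Put
\[
\tilde R_0=\tilde Ye^{-\tilde g\tilde M_0},\qquad \tilde R_1=\tilde Xe^{-(\tilde g-\pi c)\tilde M_0}.
\]
By (H3) and Lemmas \ref{lem:remove} and \ref{lem:regular}, $\tilde R_j=I+O(\eps)$ on the respective half-circle. Cauchy's estimate gives $\partial_c\tilde R_j=O(1)$ there. Hence
\[
V_0=(\partial_c\tilde R_0)\tilde R_0^{-1}+\tilde R_0\,\dot{\tilde g}\tilde M_0\,\tilde R_0^{-1}-\dot{\tilde g}\tilde M_0=\partial_c\tilde R_0+O(\eps),
\]
and likewise $V_1=\partial_c\tilde R_1+O(\eps)$. Finally, integration by parts gives
\[
\int_0^c\tr(B\,\partial_c\tilde R_j)\,dc=\Big[\tr\big(B(\tilde R_j-I)\big)\Big]_0^c-\int_0^c\tr\big(\dot B(\tilde R_j-I)\big)\,dc=O(\eps).\qedhere
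\]
\end{proof}

\section{Asymptotic analysis of the model RH problem}\label{sec:airy}

We now study the Airy system, in the variable $\zeta$, on $(-\infty,t)$. Put
\[
k=\sqrt{\max(t,0)},\qquad g=g^{\Ai}=2c\arctan\frac k{\sqrt{-\zeta}} .
\]
Then
\begin{equation}\label{gAi}
\frac g{\sqrt{-\zeta}}=c\int_0^{k^2}\frac{dv}{\sqrt v\,(v-\zeta)},\qquad
\frac{g-\pi c}{\sqrt{-\zeta}}=-c\int_{k^2}^\infty\frac{dv}{\sqrt v\,(v-\zeta)} .
\end{equation}
As $\zeta\to\infty$, $e^{gM_0}$ tends to $\left(\begin{smallmatrix}1&0\\2ck&1\end{smallmatrix}\right)$. Let $Y^{\Ai}$ be the matrix \eqref{Y} multiplied on the left by this limit.

\begin{proposition}\label{prop:Ai}
Fix $\delta>0$. There is $\kappa$ such that, for all $t\in\R$ and all sufficiently large $\varrho=|\zeta-t|\ge\delta|t|$,
\begin{equation}\label{YAi}
\varrho^{\sigma_3/4}\,Y^{\Ai}e^{-gM_0}\,\varrho^{-\sigma_3/4}=I+O\Big(\frac{\omega(t)}{\sqrt\varrho}\Big(\frac\varrho{|\Im\zeta|}\Big)^\kappa\Big).
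\end{equation}
Moreover, if $\zeta_1$ is large and $\Im\zeta_1\ge\delta(|\zeta_1|+|t|)$, then, along a path crossing $\R$ only at $t$,
\begin{equation}\label{trunc}
i\int_{\bar\zeta_1}^{\zeta_1}(T-\lambda)\,d\zeta-i[g]_{\bar\zeta_1}^{\zeta_1}
=\partial_c\ln F(t)+\frac43k^3+O\Big(\frac{\omega(t)}{|\zeta_1|^{1/2}}+\frac1{|\zeta_1|^{3/2}}\Big).
\end{equation}
\end{proposition}

\subsection{Proof of Proposition \ref{prop:Ai}}

\emph{The case $t\le t_0$, with $t_0$ fixed.} Here $\int_{-\infty}^t|f|^2=O(\omega(t))$, so \eqref{Y} gives $Y=I+O(\omega(t)/|\Im\zeta|)$. This proves \eqref{YAi} for $t\le0$. For $0<t\le t_0$, the constant left factor and $e^{-gM_0}$ are both $I+O(\varrho^{-1/2})$ after conjugation by $\varrho^{\sigma_3/4}$, and \eqref{YAi} follows again.

\emph{Local parametrix for large $t$.} Rescale with $\zeta=tz$ and $d=t^{1/4}$. Then $p=n$ and $q=-nz$, where $n=t^{3/2}$ plays the role of $N$. We take $\eps=n^{2\eta-1}$ and $r\le\delta$. The second system is the sine system in the variable $n\xi(z)$, where $\xi=\frac23(z^{3/2}-1)$. Thus (H1) holds near $1$. With $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and the matrix $Y^{\sin}$ of Appendix \ref{app}, put
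\[
\tilde g=\mp ic\ln\xi\quad(\pm\Im z>0),\qquad \tilde Y=n^{-cJ}Y^{\sin}(n\xi).
\]
We have $\tilde g\tilde M_0=cJ\ln\xi$ and $(\tilde g-\pi c)\tilde M_0=cJ\ln(-\xi)$. Together with \eqref{gAi}, this gives (H2). Since $\|n^{\pm cJ}\|=n^\eta$, (H3) follows from \eqref{Ysin}. Near $\xi<0$ we use the second formula in \eqref{Ysin} and $\tilde M-\tilde M_0\prec1/n$.

\emph{Final transformation for large $t$.} For $|z|\ge3$, let $\chi_1$ depend only on $\arg z$ and vanish for $|\arg(-z)|\ge\pi/4$. By the remark after Lemma \ref{lem:SP}, on this part of the support of $\chi_1$,
\[
|z|^{\sigma_3/4}P_0P_1^{-1}|z|^{-\sigma_3/4}=I+O(n^{-1}|z|^{-3/2}),
\]
up to the real axis. Since $R_0\to I$, it follows that $R\to I$. It also follows that the first column of $Z$ is $O(\eps|z|^{-2})$ and the second is $O(\eps|z|^{-5/2})$. So \eqref{CP} and \eqref{R} hold.

By \eqref{CP}, for $|z|\ge3$ the first column of $R-I$ is $O(\eps|z|^{-1}\ln|z|)$ and the second is $O(\eps|z|^{-1})$. Therefore
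\[
|z|^{\sigma_3/4}R_0|z|^{-\sigma_3/4}=I+O(\eps|z|^{-1/2}),\qquad |z|\ge3 .
\]
For $|z|\le3$ we use \eqref{R}. As $\eps(1+|z|)^{-1/2}$ is comparable to $\omega(t)\varrho^{-1/2}$, this proves \eqref{YAi}.

\emph{Proof of \eqref{trunc}.} Let $\zeta$ lie on the vertical ray going up from $\zeta_1$, or on its mirror image. We work in a disc about $\zeta$ whose radius is a small multiple of $|\zeta|$, and conjugate all matrices by $|\zeta|^{\sigma_3/4}$. Then $P_0$ and $M$ are bounded, $M-M_0=O(|\zeta|^{-3/2})$ by \eqref{WKB}, and $R_0=I+O(\omega(t)|\zeta|^{-1/2})$ by \eqref{YAi} with a smaller $\delta$. Cauchy's estimate and \eqref{outer} give
\[
T-\lambda-g'=O\big(\omega(t)|\zeta|^{-3/2}+|\zeta|^{-5/2}\big).
\]
Deform the contour in \eqref{idF} so that it contains the two rays. Since $g\to0$ at infinity, \eqref{trunc} follows. \qed

\subsection{Proof of Theorem \ref{airy}}

Apply \eqref{trunc} with $\zeta_1=tz_1$, and then Proposition \ref{prop:end}. We get
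\[
\partial_c\ln F+\frac43n\simeq i\int_{\bar z_1}^{z_1}(\tilde T-\lambda)\,dz-i[\tilde g]_{\bar z_1}^{z_1}-i\mathcal J,
\]
where $\mathcal J$ is linear in $c$ and independent of $t$.

For the sine system let $g^{\sin}=\mp ic\ln\zeta$. Here $\tr(L\Pi)=\lambda$, and $M-M_0$ decays exponentially in sectors around the imaginary axis. In these sectors \eqref{outer} and \eqref{Ysin} give $T-\lambda-(g^{\sin})'=O(\zeta^{-2})$. Hence, with $\zeta_2=n\xi(z_1)$,
\[
\int_{\bar\zeta_2}^{\zeta_2}(T-\lambda)\,d\zeta-[g^{\sin}]_{\bar\zeta_2}^{\zeta_2}
\]
equals an analytic function of $c$ alone, up to $O(1/n)$. Since $g^{\sin}(n\xi)-\tilde g=\mp ic\ln n$, integration in $c$ yields
\[
\ln F=-\tfrac43cn+c^2\ln n+a(c)+O(n^{2\eta-1}),
\]
with $a$ analytic for $|\Im c|<\frac12$. By \cite{BB}, $a(c)=c^2\ln8+\ln\mathcal G(c)$ for $c>0$, and hence in the whole strip. \qed

\section{Asymptotic analysis of the RH problem for $Y(z)$}\label{sec:Y}

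\subsection{Normalization}

Rescale the CH system with $\zeta=s_+z$ and $d^2=N/(s_++x_-)$. The interval becomes $(-\ell,1)$, where $\ell=s_-/s_+$, and
\[
L=\frac Nz\begin{pmatrix}0&a_1\\a_2&0\end{pmatrix},\qquad
a_1=\frac{s_+z+x_-}{s_++x_-},\qquad a_2=\frac{x_+-s_+z}{s_-+x_+} .
\]
For all $\alpha$ and $\beta$, these real affine functions have bounded coefficients, and $a_1(1)=a_2(-\ell)=1$. Hence $1/a_j=O(1/y)$, and the system is regular in every rectangle. Moreover $1/a_1=O(1)$ for $\Re z>0$, and $1/a_2=O(1)$ for $\Re z<0$. Thus $\varsigma:=\sqrt{a_1}\sqrt{a_2}=z\lambda/N$ satisfies
\begin{equation}\label{sigma}
1/\varsigma=O(y^{-1/2})\quad\text{in }\C\setminus\{0\}.
\end{equation}
From now on $\eps$ is as in \eqref{mainformula}.

\subsection{Global parametrix}

Let $k_+=\sqrt{\max(-a_2(1),0)}$ and $k_-=\sqrt{\max(-a_1(-\ell),0)}$. Define
\begin{equation}\label{g}
g=2c\arctan(k_+/m)+2c\arctan(k_-m).
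\end{equation}
The function $m=(a_2/a_1)^{1/2}$ has positive real part off the set $\Sigma=\{x\in\R:a_1a_2\le0\}$. On $\Sigma$, the values $m_+=-m_-$ are imaginary. Their modulus increases from $0$ to $\infty$ as $x$ moves from the right edge, through infinity, to the left edge. So $\Sigma\cap\cI$ is the part of $\Sigma$ where $|m|<k_+$ or $|m|>1/k_-$. Therefore
\[
g_++g_-=2\pi c\ \text{ on }\Sigma\cap\cI,\qquad g_++g_-=0\ \text{ on }\Sigma\setminus\overline\cI .
\]
For fixed parameters, $g$ is bounded apart from possible logarithmic singularities at $1$ and $-\ell$. It follows that $g/\varsigma$ is analytic in $\Omega_0$ and vanishes at infinity, and that $(g-\pi c)/\varsigma$ is analytic in $\Omega_1$. Both have at most inverse square root singularities at the endpoints. Cauchy's formula on the circle with diameter $\cI$ gives
\[
\frac c{2i}\oint\frac{dz'}{\varsigma(z')(z-z')}=
\begin{cases}g/\varsigma,&z\text{ outside the circle},\\(g-\pi c)/\varsigma,&z\text{ inside the circle}.\end{cases}
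\]
The circle may be deformed away from $\R$. So \eqref{sigma} shows that, uniformly in $\alpha$ and $\beta$, these two functions are $O(1)$ in $\Omega_0$ and $\Omega_1$, and that $g/\varsigma=O(1/z)$ at infinity. Since $M_0=\varsigma^{-1}\left(\begin{smallmatrix}0&a_1\\a_2&0\end{smallmatrix}\right)$, the function $g$ satisfies (H2), and $P_0=e^{gM_0}$ is analytic at infinity. We replace $Y$ by $P_0(\infty)Y$.

\subsection{Local parametrix at $1$}\label{sec:local}

Let $z_*=x_+/s_+$ be the position of the right edge.

\emph{Case 1: $z_*\le3$.} We use the Langer variable
\[
\xi(z)=(z-z_*)\Big(\frac32\int_0^1\sqrt v\,\varphi\big(z_*+v(z-z_*)\big)\,dv\Big)^{2/3},\qquad
\varphi(x)=\frac1x\sqrt{\frac{a_1(x)}{\ell+z_*}} .
\]
It satisfies $(\xi')^2\xi=-a_1a_2/z^2$ and $N^{2/3}\xi(1)=t_+$, and $\xi'>0$ on $(0,\infty)$. Near $[\frac12,5]$ the integrand is $O(v^{-1/2})$, even when $z_*=0$. So $\xi$ is analytic there, and it depends continuously on $z_*\in[0,3]$, on $\ell$ and on the coefficients of $a_1$. By compactness, there is a fixed rectangle $\mathcal U\supset[\frac12,5]$ in which $\xi$ is bounded and conformal, and in which $|\xi'|$ and $|\Im\xi|/y$ are bounded above and below. In particular $|t_+|\le CN^{2/3}$.

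The second system is the Airy system rescaled with $\zeta=N^{2/3}\xi(z)$ and $d=N^{1/6}$. Then $\tilde p=N\xi'$ and $\tilde q=-N\xi'\xi$, so (H1) holds with the interval $[4,5]$. With $t=t_+$, put
\[
\tilde g=g^{\Ai}(N^{2/3}\xi),\qquad \tilde Y=N^{\sigma_3/6}\,Y^{\Ai}(N^{2/3}\xi)\,N^{-\sigma_3/6}.
\]
Then (H2) follows from \eqref{gAi}. On the annulus in (H3), $\varrho$ is comparable to $N^{2/3}$, so (H3) follows from \eqref{YAi}. Formula \eqref{trunc} gives
\begin{equation}\label{model}
i\int_{\bar z_1}^{z_1}(\tilde T-\lambda)\,dz-i[\tilde g]_{\bar z_1}^{z_1}\simeq\partial_c\ln F(t_+)+2\pi\mu_+ .
\end{equation}

\emph{Case 2: $z_*>3$.} Now $p/N$ and $q/N$ are bounded above and below by positive constants on $[\frac12,2]$. We first show that $f$ is exponentially small in $U$, if $r$ is small enough.

Multiply $\Pi$ by a high power of $(z-\frac12)(2-z)$ and integrate over the circle with diameter $[\frac12,2]$. By \eqref{Pi} and $\Pi\prec1$, this gives $\int_{0.6}^{1.4}|f|^2=O(1)$. So $v=f_1f_2$ is $O(1)$ at some point of $[0.6,0.7]$ and at some point of $[1.3,1.4]$. For some fixed $\delta>0$,
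\[
v'=pf_2^2+qf_1^2\ge\delta N|f|^2\ge\delta N|v| .
\]
Thus $|v|$ grows exponentially to the right of a point where $v>0$, and to the left of a point where $v<0$. Hence $v=O(e^{-\delta N/10})$ on $[0.8,1.2]$, and the same bound holds for $\int_{0.8}^{1.2}|f|^2$. By Gronwall's inequality, $|f|$ varies by at most a factor $e^{CNr}$ in $U$. This proves the claim.

We let the second system coincide with the first, and put
\[
\tilde g=0,\qquad \tilde Y=I-\gamma ff^\perp\ln(z-1).
\]
This matrix has the same jump as $Y$, and (H1)--(H3) hold. From $\tilde Yf=f$ and \eqref{Pi},
\[
\tilde T=-\pi h^\perp Lf+\big(\gamma\ln(z-1)\mp\pi i\big)f^\perp Lf .
\]
The factor $f^\perp Lf$ is exponentially small. The function $-\pi h^\perp Lf-\lambda$ is analytic in $U$, and it is $O(1/N)$ by Lemmas \ref{lem:regular} and \ref{lem:remove}. Also $t_+\le-N^{2/3}/C$, so $\mu_+=0$ and $\ln F(t_+)=O(1/N)$. Thus \eqref{model} holds in this case as well.

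\subsection{Local parametrix at $-\ell$ and final transformation}

In the original variable, the substitution $f(x)\mapsto\sigma_1f(-x)$ changes $\beta$ to $-\beta$, and exchanges $x_+$ with $x_-$ and $s_+$ with $s_-$. It conjugates $M$, $M_0$ and $Y$ by $\sigma_1$, and replaces $m$ and $d$ by their reciprocals. It preserves $N$, $g$, $\lambda\,dz$ and $T\,dz$. So Section \ref{sec:local}, applied to the reflected problem, gives a parametrix $P_3$ in the disc $\Omega_3=-\ell U$.

Choose the partition of unity with $\chi_0=1$ near infinity. Then $R(\infty)=I$ and $Z$ is supported in a fixed bounded set. Hence \eqref{R} holds.

\section{Proof of main results}\label{sec:last}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

We first show that
\begin{equation}\label{J}
\mathcal J=-2ic\ln\Theta_+ .
\end{equation}
If $t_+\le0$, then $k_+=0$, $\tilde g=0$ and $g$ is continuous at $1$. So $\mathcal J=0$, as required.

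Let $t_+>0$, and let $z=1+iy$ with $y\downarrow0$. Then $m\to-ik_+$. We use
\[
\Im(2\arctan v)=-\ln\Big|\frac{1+iv}{1-iv}\Big|,\qquad
\Big|\frac{m+ik_+}{m-ik_+}\Big|\sim\frac y4\,\big|(\ln m^2)'(1)\big|=\frac y4\,\frac{2\rho s_+}{Q_+(s_+)} .
\]
For $\tilde g$, the role of $(\ln m^2)'(1)$ is played by $\xi'(1)/\xi(1)=Q_+(s_+)^{1/2}t_+^{-3/2}$. Since $(g-\tilde g)/c$ takes conjugate values at conjugate points,
\[
\mathcal J=-2ic\ln\left[2\rho s_+\Big(\frac{t_+}{Q_+(s_+)}\Big)^{3/2}\,\frac{1+k_+k_-}{1-k_+k_-}\right].
\]
Now $2\rho(s_++s_-)=N^2-N_*^2$. If $t_->0$, then $k_+k_-=N_*/N$. If $t_-\le0$, then $k_-=0$ and $N^2-N_*^2=|N+N_*|^2$. In both cases the bracket equals $\Theta_+$. This proves \eqref{J}. As $\mathcal J=O(1)$, it also shows that $\ln\Theta_\pm=O(1)$.

In \eqref{idD} take the trapezoid with vertices $\bar z_1$, $z_1$, $-\ell\bar z_1$, $-\ell z_1$. On its right side, Proposition \ref{prop:end}, \eqref{model} and \eqref{J} give
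\[
i\int(T-\lambda)\,dz-i[g]\simeq\partial_c\ln F(t_+)+2\pi\mu_+-2c\ln\Theta_+ .
\]
By reflection, the same formula holds on the left side with $t_-$, $\mu_-$ and $\Theta_-$. On the other two sides, $T-\lambda-g'=O(\eps)$ by \eqref{outer}, \eqref{R} and Lemma \ref{lem:regular}. The four increments of $g$ add up to zero. Therefore
\[
\partial_c\ln D\simeq2\pi(\alpha-|\alpha|)+\partial_c\ln\big(F(t_+)F(t_-)\big)-2c\ln(\Theta_+\Theta_-).
\]
All three determinants equal $1$ at $c=0$, so integration in $c$ gives \eqref{mainformula} for $\alpha\ne0$. The constants do not depend on $\alpha$, and the case $\alpha=0$ follows by continuity. \qed

\subsection{Proofs of Corollaries \ref{bulk} and \ref{range}}

Insert \eqref{airyformula} in \eqref{mainformula}. Since $Q_+(s_+)Q_-(s_-)=N^2N_*^2$, we have $64(t_+t_-)^{3/2}/(\Theta_+\Theta_-)=\Xi^2$. Since $t_\pm\le CN^{2/3}$, we have $\eps=O(t^{3\eta-3/2})$. This proves Corollary \ref{bulk}.

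Now let $s_\pm=s$ and $\Delta=\pi(\mu+\alpha)-2s$. Evaluate \eqref{period} on the circle of radius $s$. With $v=se^{i\theta}+b$, this gives
\[
\Delta=\int_0^\pi\Re\big(\sqrt{\rho^2-v^2}+iv\big)\,d\theta=\int_0^\pi\Re\frac{\rho^2}{\sqrt{\rho^2-v^2}-iv}\,d\theta .
\]
The denominator has positive real part, so $\Delta>0$ if $\rho>0$.

If $\rho\le s/4$, the denominator is $-2ise^{i\theta}(1+O(\rho/s))$, whence $\Delta=\rho^2/s+O(\rho^3/s^2)$. In this range $\Xi=4s(1+O(\rho^2/s^2))$, and $t_\pm^{3/2}$ is comparable to $s$. So \eqref{correction} follows from \eqref{bulkformula}. This settles the equivalence along sequences with $\rho/s\to0$.

It remains to consider sequences with $\rho\ge\delta s$ for some $\delta>0$. We have
\[
\frac\Delta N=\int_0^\pi\Re\varsigma(e^{i\theta})\,d\theta-\frac{2s}N .
\]
The right-hand side is a continuous function of $\big(\frac s{s+x_+},\frac s{s+x_-}\big)\in[0,1]^2$, and $s/N$ is the geometric mean of these two coordinates. If a coordinate vanishes, the function is positive because $\Re\varsigma>0$. Elsewhere it is positive by the above, except at $(1,1)$, which corresponds to $\rho=0$. Hence $\Delta\ge N/C$ for $\rho\ge\delta s$. Theorems \ref{main} and \ref{airy} now give $\ln(D/D_0)=-2c\Delta+O(\ln N)\to-\infty$. \qed

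\subsection{Proof of Remark \ref{sharp}}\label{sec:sharp}

Let $\beta=0$ and $\alpha\to\infty$, so that $x_\pm=\alpha$. Consider the four intervals with $s_+\in\{\frac\alpha2,\alpha\}$ and $s_-\in\{\frac\alpha2,2\alpha\}$. For each of them $N$ is comparable to $\alpha$, and the main term of \eqref{mainformula} is a function of $s_+$ times a function of $s_-$. So the alternating sum of the four values of $\ln D$ is a sum of error terms. Its Taylor coefficient of $c^2$ is
\[
-4\pi^2\int_{\alpha/2}^\alpha\int_{-2\alpha}^{-\alpha/2}K^{(\alpha,0)}(x,x')^2\,dx'\,dx .
\]
Rescale as in Section \ref{sec:Y} for the largest interval. Near both endpoints $f=E\tilde f$, where $E^{\pm1}$ and $E'$ are bounded and $\tilde f$ is a rescaled Airy solution. On the right this gives $\int_{1/2}^1|f|^2\ge N^{-1/3}/C$. Near the left endpoint, the two components of $\tilde f$ oscillate rapidly, in quadrature, with amplitudes of order one. Hence $\int_{-2}^{-1/2}(f^\perp v)^2\ge|v|^2/C$ for all $v\in\R^2$. So the double integral is at least $N^{-1/3}/C$. By Cauchy's estimate, on any small circle $|c|=c_0$ one of the four errors reaches a constant multiple of $N^{-1/3}$. \qed

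\appendix
\section{Confluent hypergeometric parametrix}\label{app}

We rewrite the parametrix of Its and Krasovsky \cite{IK} for the sine system. Let $\mathrm U_a(z)=U(a,1,z)$ be Kummer's function of the second kind. By \cite[Sections 13.2 and 13.7]{NIST}, it is $O(\ln z)$ at $0$, it equals $z^{-a}(1+O(1/z))$ at infinity in closed subsectors of $|\arg z|<3\pi/2$, and
\begin{equation}\label{mon}
\mathrm U_a(e^{\pm2\pi i}z)=e^{\mp2\pi ia}\mathrm U_a(z)\pm\frac{2\pi i\,e^{\mp\pi ia}}{\Gamma(a)^2}\,e^z\,\mathrm U_{1-a}(e^{\pm\pi i}z).
\end{equation}
Put $\nu=ic$, $\zeta^\pm=2e^{\pm\pi i/2}\zeta$ and $\mathcal S=\left(\begin{smallmatrix}i&1\\-i&1\end{smallmatrix}\right)$. For $|\arg\zeta|<\pi$ define $Y^{\sin}=\mathcal S^{-1}\Phi\,\mathcal S$, where
\[
\Phi(\zeta)=e^{\pi i\nu/2}\,2^{-\nu\sigma_3}
\begin{pmatrix}
\mathrm U_{-\nu}(\zeta^-)&-\frac{\Gamma(1+\nu)}{\Gamma(-\nu)}\mathrm U_{1+\nu}(\zeta^+)\\[3pt]
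-\frac{\Gamma(1-\nu)}{\Gamma(\nu)}\mathrm U_{1-\nu}(\zeta^-)&\mathrm U_\nu(\zeta^+)
\end{pmatrix}.
\]
By \eqref{mon} and $1-\gamma=e^{2\pi i\nu}$, the columns of $\Phi$ satisfy
\begin{align*}
\Phi_1(e^{2\pi i}\zeta)&=(1-\gamma)\Phi_1(\zeta)-\gamma e^{-2i\zeta}\Phi_2(\zeta),\\
\Phi_2(e^{-2\pi i}\zeta)&=(1-\gamma)\Phi_2(\zeta)-\gamma e^{2i\zeta}\Phi_1(\zeta).
\end{align*}
The matrix $\mathcal S\Pi\mathcal S^{-1}$ equals $\left(\begin{smallmatrix}0&e^{2i\zeta}\\0&1\end{smallmatrix}\right)$ for $\Im\zeta>0$ and $\left(\begin{smallmatrix}1&0\\e^{-2i\zeta}&0\end{smallmatrix}\right)$ for $\Im\zeta<0$. Hence
\[
Y^{\sin}e^{-\pi cM}=e^{\pi c}\,\mathcal S^{-1}\big(\Phi_1(\zeta),\ \Phi_2(e^{-2\pi i}\zeta)\big)\,\mathcal S,\qquad 0<\arg\zeta<2\pi,
\]
which is analytic across the negative axis. Since $\mathcal SJ\mathcal S^{-1}=i\sigma_3$, we obtain, as $\zeta\to\infty$,
\begin{equation}\label{Ysin}
\begin{aligned}
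Y^{\sin}&=(I+O(1/\zeta))\,\zeta^{cJ},&&|\arg\zeta|\le3\pi/4,\\
Y^{\sin}e^{-\pi cM}&=(I+O(1/\zeta))\,(-\zeta)^{cJ},&&|\arg(-\zeta)|\le3\pi/4 .
\end{aligned}
\end{equation}
Liouville's theorem gives $\det Y^{\sin}=1$. The matrix $Y^{\sin}$ is analytic in $c$ for $|\Im c|<\frac12$, and the estimates are locally uniform there.

\end{document}
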